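\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\re}{Re}

\title[Traveling waves at arbitrary inclination]{Traveling wave solutions to the free boundary incompressible Navier-Stokes equations at arbitrary inclination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study forced traveling waves on a layer of viscous incompressible fluid flowing down an inclined plane. Koganemaru and Tice constructed such waves when the inclination is small in terms of the wave speed. They conjectured that at a fixed nonzero inclination only a bounded, possibly empty, set of speeds is admissible. We remove the smallness assumption and disprove the conjecture. At every inclination, the small data problem is well-posed for all downstream speeds outside $(0,2U_*]$, where $U_*>0$ is the surface speed of the underlying shear flow. Inside this interval we characterize the exceptional speeds, and we show that they are finite in number if the cross section has at most one unbounded direction. The main ingredient is a bound for the free surface Orr-Sommerfeld problem: at every Reynolds number, neutral modes travel at speeds strictly between $0$ and $2U_*$. The constant $2$ is sharp.
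\end{abstract}

\maketitle

\section{Introduction}

Leoni and Tice \cite{LT} proved that a small force moving at any nonzero speed over a horizontal viscous layer generates a locally unique traveling wave. Koganemaru and Tice \cite{KT} extended this to slightly inclined layers by treating the resulting shear flow as a perturbation. At larger inclinations the shear flow can be unstable, and no such argument is available. In this paper we determine, for every inclination, the speeds at which their conclusion holds.

\subsection{Description of the fluid}

Fix a dimension $n\ge2$, a depth $b>0$, and a surface tension coefficient $\sigma\ge0$. As in \cite{KT}, the cross section is
\begin{equation}\label{sigma}
\Sigma=\R\times\prod_{i=2}^{n-1}\Sigma_i \text{ with } \Sigma_i\in\{\R,L_i\T\},\qquad\text{or}\qquad \Sigma=\prod_{i=1}^{n-1}L_i\T .
\end{equation}
Write $x=(x',y)\in\Sigma\times\R$. The fluid occupies $\Omega_{b+\eta}=\{0<y<b+\eta(x')\}$ and has unit density and viscosity. Gravity is $\kappa e_1-e_n$, so $\kappa\in\R$ is the tangent of the angle of incline. The velocity $w$, gauge pressure $P$, and free surface $\eta$ of a wave with speed $\gamma\in\R$ solve
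\begin{equation}\label{NS}
\begin{cases}
(w-\gamma e_1)\cdot\nabla w+\diverge S(P,w)=\kappa e_1-e_n+\mathfrak f+f,\quad \diverge w=0 &\text{in }\Omega_{b+\eta},\\
(w-\gamma e_1)\cdot\mathcal N=0,\quad S(P,w)\mathcal N=(-\sigma\mathcal H(\eta)I+\mathcal T+T)\mathcal N&\text{on }\{y=b+\eta\},\\
w=0&\text{on }\{y=0\}.
\end{cases}
\end{equation}
Here $S(P,w)=PI-\nabla w-(\nabla w)^\intercal$, $\mathcal N=(-\nabla'\eta,1)$, and $\mathcal H(\eta)=\diverge'(\nabla'\eta/|\mathcal N|)$. The applied force $\mathfrak f$ and stress $\mathcal T$ are functions of $x$, while $f$ and $T$ depend only on $x'$.

\subsection{Shear flows and neutral modes}

Without forcing, \eqref{NS} has the Nusselt solution
\[
\eta=0,\qquad P=b-y,\qquad w=U(y)e_1,\qquad U(y)=\kappa(by-y^2/2).
\]
Its surface velocity is $U(b)=\kappa b^2/2$. Let $\xi\in\R^{n-1}$, $\alpha=|\xi|$, $\tilde U=U-U(b)$, and $\Gamma=\alpha^2(1+\sigma\alpha^2)$. Consider a disturbance proportional to $e^{i\xi\cdot x'+\tau t}$ in the frame moving with the surface. Its normal velocity $\varphi(y)$ and elevation $\zeta\in\C$ solve the Orr-Sommerfeld problem
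\begin{equation}\label{OS}
\begin{cases}
(\p_y^2-\alpha^2)^2\varphi=(\tau+i\xi_1\tilde U)(\varphi''-\alpha^2\varphi)+i\xi_1\kappa\varphi&\text{in }(0,b),\\
\varphi=\tau\zeta,\quad\varphi''+\alpha^2\varphi=-i\xi_1\kappa\zeta,\quad\varphi'''-(3\alpha^2+\tau)\varphi'=\Gamma\zeta&\text{at }y=b,\\
\varphi=\varphi'=0&\text{at }y=0.
\end{cases}
\end{equation}
A \emph{neutral mode} of speed $\gamma\in\R$ is a nontrivial solution with $\xi\ne0$ and $\tau=i\xi_1(U(b)-\gamma)$. We write $\mathcal R_\kappa$ for the set of speeds of neutral modes with $\xi$ in the dual group $\hat\Sigma\subseteq\R^{n-1}$.

\subsection{Previous work}

The closest result is \cite[Theorems 1.2 and 1.3]{KT}. It gives small data well-posedness of \eqref{NS} for $\gamma\neq0$ and $|\kappa|<\kappa_0(\gamma)$, provided that $\sigma>0$ or $n=2$. The remarks after Theorem 1.2 there conjecture that for $\kappa\ne0$ the admissible speeds form a bounded set, possibly empty for large $|\kappa|$.

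Other extensions of \cite{LT} treat stationary waves \cite{STs}, heat conduction \cite{CT}, and large slowly traveling periodic waves \cite{BN}, all on horizontal layers. On an incline, Stevenson and Tice \cite{STb} constructed unforced bores in shallow layers. Abraham and Wheeler \cite{AW} constructed unforced periodic roll waves that bifurcate from neutral modes.

The study of \eqref{OS} goes back to Benjamin \cite{Be} and Yih \cite{Y63}, who found long neutral waves with speed close to $2U(b)$. These modes are constructed rigorously in \cite{AW}. Eigenvalue bounds for flow between rigid walls are due to Joseph \cite{J} and Yih \cite{Y69}. We know of no earlier proof that $2U(b)$ bounds the speed of all neutral modes of the film.

\subsection{Reformulation in a fixed domain}

We use the unknowns and spaces of \cite{KT}. Put $\Omega=\Omega_b$, $J=1+\eta/b$, and $\mathfrak F_\eta(x',y)=(x',Jy)$. Define $u$ and $p$ on $\Omega$ by
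\begin{equation}\label{ansatz}
w\circ\mathfrak F_\eta=u+J^2Ue_1,\qquad P\circ\mathfrak F_\eta=p+J(b-y).
\end{equation}
In the first two lines of \eqref{NS}, subtract right sides from left sides, compose with $\mathfrak F_\eta$, and multiply the divergence equation by $J$. In the order listed, the four equations become
\begin{equation}\label{flat}
\Xi(\gamma,\kappa,\mathfrak d,u,p,\eta)=0,\qquad \mathfrak d=(\mathcal T,T,\mathfrak f,f).
\end{equation}
The anisotropic space $X^t(\Sigma)$ consists of the real tempered distributions with locally integrable Fourier transform and
\[
\norm{\eta}_{X^t}^2=\int_{\hat\Sigma}\Big(\frac{\xi_1^2}{|\xi|^2}+|\xi|^2\Big)\langle\xi\rangle^{2t-2}|\hat\eta|^2\,d\xi<\infty,
\]
with the weight set to $1$ at $\xi=0$. For an integer $s>n/2$ let
\begin{align*}
\mathcal X^s&={}_0H^{s+2}(\Omega;\R^n)\times H^{s+1}(\Omega)\times X^{s+5/2}(\Sigma),\\
\mathcal D^s&=H^{s+2}(\Sigma\times\R;\R^{n\times n}_{\rm sym})\times H^{s+1/2}(\Sigma;\R^{n\times n}_{\rm sym})\times H^{s+1}(\Sigma\times\R;\R^n)\times H^s(\Sigma;\R^n).
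\end{align*}
The left subscript means $u=0$ at $y=0$. If $\Sigma$ is compact, then $\mathcal X^s$ includes the constraint $\hat\eta(0)=0$.

\begin{defn}\label{wp}
The problem is \emph{well-posed at $(\gamma,\kappa)$} if there are neighborhoods $\mathcal U$ of $(\gamma,\kappa,0)$ in $\R^2\times\mathcal D^s$ and $\mathcal O$ of $0$ in $\mathcal X^s$ with the following property. For each point of $\mathcal U$, equation \eqref{flat} has exactly one solution in $\mathcal O$, and the solution map $\mathcal U\to\mathcal O$ is $C^1$.
\end{defn}

\subsection{Statement of main results}

Throughout, $\Sigma$ is as in \eqref{sigma} and $s>n/2$ is an integer. The first result locates the neutral modes.

\begin{thm}[Proved in Sections \ref{sec:neutral} and \ref{sec:iso}]\label{thm:neutral}
Let $n\ge2$, $b>0$, and $\sigma\ge0$.
\begin{enumerate}
\item We have $\mathcal R_0=\varnothing$. For every $\kappa\ne0$ we have $\mathcal R_\kappa\subseteq\{t\kappa b^2: 0<t<1\}$.
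\item If at most one factor of $\Sigma$ is $\R$, then $\mathcal R_\kappa$ is finite for every $\kappa$.
\item There is $\kappa_*>0$ such that $\mathcal R_\kappa=\varnothing$ for $|\kappa|<\kappa_*$.
\end{enumerate}
\end{thm}

The second result characterizes well-posedness.

\begin{thm}[Proved in Section \ref{sec:flat}]\label{thm:iff}
Let $\gamma,\kappa\in\R$. The problem is well-posed at $(\gamma,\kappa)$ if and only if all of the following hold:
\begin{enumerate}
\item[(a)] $\gamma\notin\mathcal R_\kappa$;
\item[(b)] $\gamma\ne\kappa b^2$, or $\Sigma$ is compact;
\item[(c)] $\sigma>0$, or else $n=2$ and $\gamma\ne\kappa b^2/2$.
\end{enumerate}
\end{thm}

Together these give our extension of the theorem of \cite{KT}.

\begin{thm}[Proved in Section \ref{sec:euler}]\label{thm:main}
Suppose that $\sigma>0$ or $n=2$, and let $\kappa\in\R$ be arbitrary.
\begin{enumerate}
\item The problem is well-posed at $(\gamma,\kappa)$ for every $\gamma\notin\{t\kappa b^2:0<t\le1\}$.
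\item If at most one factor of $\Sigma$ is $\R$, in particular if $n=2$, then it is well-posed for all but finitely many $\gamma$.
\item At each such $(\gamma,\kappa)$, all sufficiently small $\mathfrak d\in\mathcal D^s$ generate a classical solution of \eqref{NS} with $|\eta|\le b/2$ and $\norm{(u,p,\eta)}_{\mathcal X^s}\lesssim\norm{\mathfrak d}_{\mathcal D^s}$.
\end{enumerate}
\end{thm}

For $\kappa=0$ the first item is the condition $\gamma\neq0$ of \cite{LT}. For $\kappa\ne0$ it covers stationary waves, all upstream speeds, and all downstream speeds above $|\kappa|b^2$. In particular, the conjecture of \cite{KT}, read as a statement about the parameters at which their conclusion holds, is false for every $\kappa\neq0$.

The endpoint $\kappa b^2$ is sharp in two senses. It is itself exceptional when $\Sigma$ is not compact, and the long neutral waves of \cite{AW,Be,Y63} have $\gamma/(\kappa b^2)\to1$. Theorem \ref{thm:iff} also shows that the hypothesis ``$\sigma>0$ or $n=2$'' is necessary.

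Some questions remain. Failure of Definition \ref{wp} does not rule out solutions in other spaces. We do not claim that the endpoint $0$ is optimal, or that $\mathcal R_\kappa$ is finite when $\Sigma=\R^2$. As in \cite{KT}, the cross section $L\T\times\R$ is not treated.

\subsection{Discussion of techniques and plan of attack}

We follow \cite{LT,KT} in applying the implicit function theorem, but we invert the linearization one frequency at a time. Low frequencies produce condition (b), and high frequencies produce (c). At the remaining frequencies the operator is Fredholm of index zero, and Squire's reduction \cite{Sq} identifies its kernel with the neutral modes.

The main difficulty is the first item of Theorem \ref{thm:neutral}. We test \eqref{OS} with the displacement $\varphi/(U-\gamma)$, the variable in Howard's proof of the inviscid semicircle theorem \cite{H}. This yields an identity in which the Reynolds number does not appear. It excludes $\gamma/U(b)\le0$ at once, but its quadratic form is slightly indefinite at $\gamma/U(b)=2$. To reach the sharp constant we add two more identities of the same kind. They come from the first long-wave correctors of the problem and of its adjoint.

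\subsection{Notational conventions and outline of article}

Our Fourier modes are $e^{i\xi\cdot x'}$. We write $[h]_{\dot H^{-1}}=\norm{|\xi|^{-1}\hat h}_{L^2}$; on a torus this is finite only if $\hat h(0)=0$. The target space $\mathcal Y^s$ consists of the
\[
(f,g,h,k)\in H^s(\Omega;\R^n)\times H^{s+1}(\Omega)\times H^{s+3/2}(\Sigma)\times H^{s+1/2}(\Sigma;\R^n)
\]
with $[h-\int_0^bg\,dy]_{\dot H^{-1}}<\infty$, and this seminorm is part of its norm. We use the following facts from \cite{KT}, numbered as in the arXiv version. They build on \cite{LT}.
\begin{enumerate}
\item[(F1)] (Theorems 1.1, 2.5, 2.6 and Lemma 2.4.) Let $t=s+5/2$. Then $X^t$ is a Hilbert space and an algebra, and it embeds in $C^k_b+H^t$ for every $k$. The maps $\nabla':X^t\to H^{t-1}$ and $\p_1:X^t\to\dot H^{-1}$ are bounded. A function $\hat\eta$ of finite weighted norm is locally integrable.
\item[(F2)] (Theorems 3.3 and 3.5.) The map $(u,p)\mapsto(\diverge S(p,u),\diverge u,S(p,u)e_n|_{y=b})$ is an isomorphism from ${}_0H^{s+2}\times H^{s+1}$ onto $H^s\times H^{s+1}\times H^{s+1/2}$. The preimage of $(0,0,\psi e_n)$ satisfies $\hat u_n|_{y=b}=m\hat\psi$, where $m(\xi)=-1/(2|\xi|)+O(|\xi|^{-2})$ as $|\xi|\to\infty$.
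\item[(F3)] (Theorem 4.1.) For $\eta$ in a small ball of $X^{s+5/2}$, the maps $(\mathfrak f,\eta)\mapsto\mathfrak f\circ\mathfrak F_\eta\in H^s(\Omega)$ and $(\mathcal T,\eta)\mapsto\mathcal T\circ\mathfrak F_\eta|_{y=b}\in H^{s+1/2}(\Sigma)$ are $C^1$, where $\mathfrak f\in H^{s+1}$ and $\mathcal T\in H^{s+2}$.
\end{enumerate}
Section \ref{sec:neutral} treats \eqref{OS}, Section \ref{sec:linear} the linearized system, and Section \ref{sec:nonlinear} the nonlinear problem. Appendix \ref{app} evaluates some elementary integrals.

\section{Neutral modes of the shear flow}\label{sec:neutral}

In this section $\norm\cdot$ is the $L^2$ norm on the relevant interval, and forms are antilinear in the second argument.

\subsection{Finiteness of the set of neutral speeds}

For $\varphi,g\in H^2(0,b)$ vanishing with their first derivatives at $0$, let
\begin{gather*}
A(\varphi,g)=\int\varphi'\bar g'+\alpha^2\varphi\bar g,\qquad
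B(\varphi,g)=\int(\varphi''+\alpha^2\varphi)(\bar g''+\alpha^2\bar g)+4\alpha^2\varphi'\bar g',\\
C(\varphi,g)=\int(\tilde U\varphi'-\tilde U'\varphi)\bar g'+\alpha^2\tilde U\varphi\bar g .
\end{gather*}
Integration by parts shows that solutions of \eqref{OS} satisfy
\begin{equation}\label{weak}
(B+\tau A+i\xi_1C)(\varphi,g)+\Gamma\zeta\bar g(b)+i\xi_1\kappa\zeta\bar g'(b)=0 .
\end{equation}
The choice $g=\varphi$ gives
\begin{equation}\label{energy}
B(\varphi,\varphi)+\tau A(\varphi,\varphi)+\bar\tau\Gamma|\zeta|^2=-i\xi_1C(\varphi,\varphi)-i\xi_1\kappa\zeta\bar\varphi'(b).
\end{equation}
Korn's inequality in a strip \cite[Lemma 2.7]{Bl}, read on the Fourier side for the fields $(\varphi',-i\alpha\varphi)e^{i\alpha x_1}$, gives, uniformly in $\alpha$,
\[
\norm\varphi_\alpha^2:=\norm{\varphi''}^2+\alpha^2\norm{\varphi'}^2+\alpha^4\norm\varphi^2\lesssim B(\varphi,\varphi).
\]
If $\kappa\xi_1=0$, then the right side of \eqref{energy} vanishes. For a neutral mode the real part forces $\varphi=0$, and then $\Gamma\zeta=0$. Hence
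\begin{equation}\label{nontriv}
\text{every neutral mode has }\kappa\xi_1\ne0 .
\end{equation}

\begin{lem}\label{lem:bounded}
There are $\alpha_0$ and $\tau_0$, depending only on $b$, $\sigma$, and a bound for $|\kappa|$, such that every nontrivial solution of \eqref{OS} with $\re\tau\ge0$ has $\alpha\le\alpha_0$ and $|\tau|\le\tau_0$.
\end{lem}
\begin{proof}
For $\alpha\ge1$ we have
\[
|A(\varphi,g)|+|C(\varphi,g)|\lesssim\alpha^{-2}\norm\varphi_\alpha\norm g_\alpha,\qquad \alpha^{1/2}|\varphi'(b)|+\alpha^{3/2}|\varphi(b)|\lesssim\norm\varphi_\alpha .
\]
For large $\alpha$, the real part of \eqref{energy} therefore gives $\norm\varphi_\alpha\lesssim\alpha^{1/2}|\zeta|$. Thus $\zeta\ne0$ and $|\tau|=|\varphi(b)/\zeta|\lesssim\alpha^{-1}$.

Take $g=\chi(y)(1+\alpha(b-y))e^{-\alpha(b-y)}$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on $[b/2,b]$. Then $g(b)=1$, $g'(b)=0$, and $\norm g_\alpha\lesssim\alpha^{3/2}$. On $[b/2,b]$ we have $(\p_y^2-\alpha^2)^2g=0$, while $g''(b)=-\alpha^2$ and $g'''(b)=-2\alpha^3$. Hence $B(\varphi,g)=2\alpha^3\varphi(b)$, up to an exponentially small multiple of $\norm\varphi_\alpha$. Now \eqref{weak} gives $|2\alpha^3\tau+\Gamma|\lesssim\alpha$. The real part of $2\alpha^3\tau+\Gamma$ is at least $\alpha^2$, so $\alpha$ is bounded.

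Next let $\alpha\le\alpha_0$ and $|\tau|\ge1$. Then $|\zeta|\lesssim\norm{\varphi'}/|\tau|$, so $\varphi\neq0$. The real part of \eqref{energy} gives $\norm{\varphi''}\lesssim\norm{\varphi'}$, and the full identity then gives $|\tau|\norm{\varphi'}^2\lesssim\norm{\varphi'}^2$.
\end{proof}

\begin{proof}[Proof of the second item of Theorem \ref{thm:neutral}]
By Lemma \ref{lem:bounded}, only finitely many $(\xi_2,\dots,\xi_{n-1})$ carry neutral modes. Fix one. Expand $\varphi$ in the two solutions of the differential equation with Cauchy data $(0,0,1,0)$ and $(0,0,0,1)$ at $y=0$. The conditions at $y=b$ become a $3\times3$ linear system, whose determinant $D(\xi_1,\tau)$ is entire. By the lemma, $D(\xi_1,\cdot)\not\equiv0$ for real $\xi_1$.

Put $D^*(\xi_1,\tau)=\overline{D(\bar\xi_1,-\bar\tau)}$. Let $Y$ be the set of real $\xi_1$ for which $D(\xi_1,\cdot)$ and $D^*(\xi_1,\cdot)$ have a common zero. It contains the $\xi_1$ of every neutral mode. One of $\tau$ and $-\bar\tau$ has nonnegative real part, so common zeros satisfy $|\tau|\le\tau_0$, and $Y$ is bounded.

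Given $\xi_1^0\in\R$, choose a disc centered at $0$, of radius larger than $\tau_0$, whose boundary contains no zero of $D(\xi^0_1,\cdot)D^*(\xi_1^0,\cdot)$. For $\xi_1$ near $\xi_1^0$, the zeros of $D$ and $D^*$ in this disc are the roots of two monic polynomials with coefficients holomorphic in $\xi_1$. Near $\xi_1^0$, the set $Y$ is therefore the real zero set of their resultant. It follows that the accumulation points of $Y$ form an open, closed, and bounded subset of $\R$. This subset is empty, so $Y$ is finite. Each $\xi_1\in Y$ carries finitely many $\tau$ with $|\tau|\le\tau_0$, and by \eqref{nontriv} the pair $(\xi_1,\tau)$ determines $\gamma$.
\end{proof}

\subsection{The displacement formulation}

Consider a neutral mode. In view of \eqref{nontriv} we may set
\begin{gather*}
z=1-\frac yb,\qquad \varphi(y)=-i\xi_1U(b)\phi(z),\qquad a=\frac{\gamma}{U(b)}-1,\qquad V=a+z^2,\\
K=b^2\alpha^2>0,\qquad\epsilon=\frac{\xi_1\kappa b^4}2,\qquad\beta=\frac{2b\Gamma}{\kappa\xi_1}.
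\end{gather*}
We must show that $|a|<1$, so suppose that $|a|\ge1$. Then $F=\phi/V$ is smooth on $[0,1]$, with $F(0)=\zeta$ and $F(1)=0$. Also $F'(1)=0$ unless $a=-1$, in which case $\phi''(1)=4F'(1)$. Problem \eqref{OS} becomes
\[
\begin{cases}
(\p_z^2-K)^2\phi=-i\epsilon\big((V^2F')'-KV^2F\big)&\text{in }(0,1),\\
\phi''+K\phi=2F,\quad\phi'''-3K\phi'+i\epsilon a^2F'=-i\beta F&\text{at }z=0 .
\end{cases}
\]
Pairing with $g\in H^2(0,1)$ such that $g(1)=0$ gives
\begin{equation}\label{disp}
\B(F,g)+i\beta F(0)\bar g(0)-\phi''(1)\bar g'(1)=i\epsilon M(F,g),
\end{equation}
where
\[
\B(F,g)=\int\big[(\phi''+K\phi)(\bar g''+K\bar g)+4K\phi'\bar g'\big]+2F(0)\bar g'(0),\qquad M(F,g)=\int V^2(F'\bar g'+KF\bar g).
\]
Write $v=1+z^2$ and $\theta=a-1$. Substituting $\phi=VF$ and integrating by parts, we find that $\B=\B_0+\B_1$, with
\begin{align*}
\B_0(F,g)&=\int vF''\bar g''+4zF'\bar g''-2F'\bar g',\\
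\B_1(F,g)&=\theta\int F''\bar g''+K\mathcal C(F,g)+K^2\int VF\bar g,\\
\mathcal C(F,g)&=\int(2VF'+4zF)\bar g'-a\big(F(0)\bar g'(0)+F'(0)\bar g(0)\big).
\end{align*}
The same substitution gives
\begin{equation}\label{Q}
\re\B(F,F)=\int V\big(|F''+KF|^2+4K|F'|^2\big)-4\int\big(|F'|^2+K|F|^2\big)+2|F'(1)|^2 .
\end{equation}

If $a\le-1$, then $V\le0$. The real part of \eqref{disp} with $g=F$ reads $\re\B(F,F)=4|F'(1)|^2$, so \eqref{Q} forces $F=0$, a contradiction.

From now on $a\ge1$, that is, $\theta\ge0$. Let
\[
\HH=\{g\in H^2(0,1):g(1)=g'(1)=0\},\qquad\HH_0=\{g\in\HH:g(0)=0\}.
\]
Then $F\in\HH$. Since $\epsilon$ and $\beta$ are real, \eqref{disp} implies
\begin{equation}\label{two}
\re\B(F,F)=0,\qquad\re\big[\B(F,g)\overline{M(F,g)}\big]=0\quad\text{for all }g\in\HH_0 .
\end{equation}
The first item of Theorem \ref{thm:neutral} is thus reduced to the following statement, whose proof occupies the rest of the section.

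\begin{prop}\label{prop:key}
If $\theta\ge0$, $K>0$, and $F\in\HH$ satisfies \eqref{two}, then $F=0$.
\end{prop}

\subsection{The long-wave decomposition}

Let $M_0(F,g)=\int v^2F'\bar g'$, and define
\[
G_0=1-\tfrac32z+\tfrac12z^3,\qquad d=-\frac{z(1-z^2)^2}{2v},\qquad F_0=G_0+d=\frac{(1-z)^2}v,\qquad j=\tfrac3{56}z(1-z^2)^2(1-3z^2).
\]
Then $G_0,F_0\in\HH$ and $d,j\in\HH_0$, with $d\le0$, $d'(0)=-\frac12$, and $j'(0)=\frac3{56}$. In terms of Legendre polynomials, $G_0''=3P_1$ and $j''=-\frac67P_5$. The odd $P_l$ form an orthogonal basis of $L^2(0,1)$, with $\norm{P_l}^2=1/(2l+1)$. A superscript $\perp$ denotes the projection orthogonal to $P_1$ and $P_3$.

\begin{lem}\label{lem:ident}
For $g\in\HH$ and $\Psi\in\HH_0$ we have
\begin{gather*}
\B_0(F_0,g)=\B_0(g,G_0)=0,\qquad\B_0(d,\Psi)=15M_0(F_0,\Psi)=-60\int z\bar\Psi,\\
\B_0(\Psi,j)=15M_0(\Psi,G_0),\qquad M_0(d,G_0)=M_0(F_0,j)=0 .
\end{gather*}
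\end{lem}
\begin{proof}
We have $\B_0(f,g)=\int(vf)''\bar g''+2f(0)\bar g'(0)$. Combined with $(vF_0)''=2$, $(vd)''''=-60z$, $(vd)''(0)=0$, and $v^2F_0'=-2(1-z^2)$, this gives the formulas for $\B_0(F_0,\cdot)$, $\B_0(d,\cdot)$, and $M_0(F_0,\cdot)$.

If $g$ is smooth and real with $g''(0)=0$, then $\B_0(f,g)=\int f'(-vg'''+2zg''-2g')$. The expression in parentheses is $0$ for $g=G_0$ and $15v^2G_0'+24$ for $g=j$.

Finally, $M_0(F_0,G_0)=M_0(G_0,G_0)=\frac85$, and $6\int zj=\int z^3j''=0$.
\end{proof}

Define the constants
\[
N=\B_0(d,d)=96-30\pi\in(1.7522,1.7523),\qquad\nu=M_0(G_0,j)=\tfrac{32}{5005}.
\]
Every $F\in\HH$ can be written uniquely as
\[
F=F(0)G_0+\mu d+W,\qquad\mu\in\C,\quad W\in\HH_0,\quad\int zW=0 .
\]
The conditions on $W$ say that $W''$ is orthogonal to $P_1$ and $P_3$. Put
\[
\omega=\norm{W''},\qquad\ell_1=\B_0(W,d)/N,\qquad\ell_2=15M_0(W,G_0),\qquad\ell_3=M_0(W,j)/\nu .
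\]
If $F(0)=1$ and $G=G_0+W$, then Lemma \ref{lem:ident} gives
\begin{equation}\label{table}
\begin{gathered}
\B_0(F,G)=\B_0(W,W),\qquad\B_0(F,d)=N(\mu-1+\ell_1),\qquad\B_0(F,j)=\ell_2,\\
15M_0(F,d)=N\mu-\ell_2,\qquad M_0(F,j)=\nu(1-\mu+\ell_3).
\end{gathered}
\end{equation}

\begin{lem}[Proved in Appendix \ref{app}]\label{lem:const}
We have
\begin{gather*}
|W'(0)|\le\tfrac38\omega,\quad\norm{W'}^2\le\tfrac1{41}\omega^2,\quad\re\B_0(W,W)\ge0.9\omega^2,\quad|\ell_1|\le0.29\omega,\quad|\ell_3-3\ell_2|\le0.33\omega,\\
\norm{d''}^2\le1.56,\quad\norm{(d'')^\perp}\le0.47,\quad\norm{vd'}\le0.342,\quad\norm{vd}\le0.097,\\
\norm{vG_0}\le0.52,\quad\norm{j''}\le0.26,\quad\norm{vj'}\le0.0434 .
\end{gather*}
\end{lem}

The first identity in \eqref{two} confines $F$, $\theta$, and $K$ to a small region.

\begin{lem}\label{lem:apriori}
Let $\theta\ge0$ and $K>0$, and let $0\ne F\in\HH$ satisfy $\re\B(F,F)=0$. Then $F(0)\ne0$. If $F(0)=1$ and $\Delta=\re\B_1(F,F)$, then
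\[
|\mu|^2\le1.044\re\mu,\qquad\omega\le0.88,\qquad3\theta+3.5K\le\Delta\le0.46,\qquad\re\B_0(F,d)\le-\Delta .
\]
\end{lem}
\begin{proof}
We have $\norm F^2\le\frac4{\pi^2}\norm{F'}^2\le0.41\norm{F'}^2$ and $V\ge a\ge1$. Hence \eqref{Q} gives $K\le2$. Also
\begin{equation}\label{C}
\re\mathcal C(F,F)=2\int V|F'|^2-2\norm F^2-2a\re\big(F(0)\bar F'(0)\big)\ge a\Big(1.18\norm{F'}^2-2\re\big(F(0)\bar F'(0)\big)\Big).
\end{equation}
If $F(0)=0$, then $\Delta\ge0$ and $\re\B_0(F,F)\ge N|\mu|^2-0.51|\mu|\omega+0.9\omega^2>0$, which is impossible.

Let $F(0)=1$. Then $\norm{F'}\ge1$ and $F'(0)=-\frac32-\frac\mu2+W'(0)$, so
\[
\re\mathcal C(F,F)\ge aE,\qquad E:=4.18+\re\mu-0.75\omega .
\]
By \eqref{table},
\begin{equation}\label{B0}
\re\B_0(F,F)\ge N|\mu|^2-N\re\mu-0.51|\mu|\omega+0.9\omega^2 .
\end{equation}
For fixed $F$, the right side of \eqref{Q} is nondecreasing in $a$. Comparison with $a=1$ gives $0\ge\re\B_0(F,F)+KE$. If $E<0$, then $K\le2$ would give
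\[
0\ge1.75|\mu|^2-0.25|\mu|-0.51|\mu|\omega+0.9\omega^2-1.5\omega+8.36,
\]
but the right side is always positive. Thus $E\ge0$. Since $\norm{F''}^2\ge\norm{G_0''}^2=3$, we get $\Delta\ge3\theta+KE\ge0$.

The left side of \eqref{B0} equals $-\Delta$. Minimizing the right side in $\omega$ gives $1.679|\mu|^2+\Delta\le N\re\mu$. This proves the bound on $\mu$ and the upper bound on $\Delta$. Minimizing in $\mu$ instead gives $3.6N\omega^2\le(N+0.51\omega)^2$, so $\omega\le0.88$. In turn $E\ge3.52$. Finally, by \eqref{table},
\[
-\Delta-\re\B_0(F,d)=N|\mu-1|^2+N\re\big((\bar\mu-1)\ell_1\big)+\re\B_0(W,W)\ge0 .\qedhere
\]
\end{proof}

\subsection{Exclusion of fast modes}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Suppose that $F\ne0$, and normalize $F(0)=1$. By Lemma \ref{lem:apriori},
\[
\theta\le0.154,\qquad K\le0.132,\qquad\re\mu\ge0,\qquad|\mu|\le1.044,\qquad\norm{W'}\le0.138 .
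\]
The same lemma gives $|\mu-1|^2\le1-0.915|\mu|^2$, so $|\mu-1|\le1$ and $|\mu||\mu-1|\le0.523$. We will use $2z\le v$, $V\le av$, and $\norm{vg}\le\frac2\pi\norm{g'}$ for $g\in\HH_0$. Since $M_0(G_0,d)=0$,
\[
\norm{vF'}\le\big(\tfrac85+|\mu|^2\norm{vd'}^2\big)^{1/2}+2\norm{W'}\le1.6,\qquad
\norm{vF}\le0.52+0.097|\mu|+\tfrac2\pi\norm{W'}\le0.71 .
\]

\emph{Step 1: An exact identity.} Let $\lambda=\frac12\big((1+\theta/2)^2+(1+\theta)^2\big)$. Since $1\le v\le2$,
\begin{equation}\label{lambda}
|V^2/\lambda-v^2|\le\tfrac\theta2v^2,\qquad V^2/\lambda\le1.08v^2 .
\end{equation}
Write $M/\lambda=M_0+M_1$ and
\[
r_1=\B_1(F,d)/N,\qquad r_2=\B_1(F,j),\qquad r_3=15M_1(F,d),\qquad r_4=M_1(F,j)/\nu .
\]
Let
\[
Z_1=\B(F,d)/N=\mu-1+\ell_1+r_1,\qquad Z_2=\B(F,j)=\ell_2+r_2 .
\]
By \eqref{table}, the first identity in \eqref{two}, and the second with $g=d$ and $g=j$, read
\begin{gather*}
\re\B_0(W,W)+\re\B_1(F,G)+N\re(\bar\mu Z_1)=0,\\
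\re\big[Z_1\overline{(N\mu-\ell_2+r_3)}\big]=0,\qquad\re\big[\bar Z_2(1-\mu+\ell_3+r_4)\big]=0 .
\end{gather*}
The second of these gives $N\re(\bar\mu Z_1)=\re(Z_1\bar Z_2)-\re[Z_1\overline{(r_2+r_3)}]$. The third gives
\[
\re(Z_1\bar Z_2)=\re[\bar Z_2(3Z_2+r)]\ge-\tfrac1{12}|r|^2,\qquad r:=\ell_1+(\ell_3-3\ell_2)+r_1+r_4-3r_2 .
\]
Consequently,
\begin{equation}\label{master}
0\ge0.9\omega^2+\re\B_1(F,G)-\tfrac1{12}|r|^2-\re\big[Z_1\overline{(r_2+r_3)}\big].
\end{equation}

\emph{Step 2: The gain.} Orthogonality gives
\[
\re\int F''\bar G''=3+\omega^2+\re\Big(\mu\int d''\bar W''\Big)\ge3-0.5\omega .
\]
Next, $\mathcal C(F,G)=\mathcal C(G,G)+\mu\mathcal C(d,G_0)+\mu\mathcal C(d,W)$. By \eqref{C}, $\re\mathcal C(G,G)\ge4.18-0.75\omega\ge3.52$. Because $d\le0$,
\[
\mathcal C(d,G_0)=-2\int(6z^3+3\theta z)d+4\int zdG_0'+\frac a2\ge0 .
\]
Also $|\mu\mathcal C(d,W)|\le2|\mu|(a\norm{vd'}+\norm{vd})\norm{W'}\le0.15$. Lastly, $K\re\int VF\bar G\ge-\frac K4|\mu|^2\int Vd^2\ge-0.01$. Hence
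\begin{equation}\label{gain}
\re\B_1(F,G)\ge\theta(3-0.5\omega)+3.3K .
\end{equation}

\emph{Step 3: The errors.} For $g\in\HH_0$,
\[
\Big|\mathcal C(F,g)+K\int VF\bar g\Big|\le\Big(2a\norm{vF'}+\big(2+\tfrac{aK}\pi\big)\norm{vF}\Big)\norm{g'}+a|g'(0)|\le5.2\norm{vg'}+1.16|g'(0)| .
\]
Since $d''$ is orthogonal to $P_1$, and $j''$ to $P_1$ and $P_3$, this gives
\begin{align*}
N|r_1|&\le\theta(1.56|\mu|+0.47\omega)+2.36K\le2.05\theta+2.36K\le0.69\Delta,\\
|r_2|&\le\theta(0.123|\mu|+0.26\omega)+0.29K\le0.36\theta+0.29K .
\end{align*}
In particular $|r_1|\le1.17\theta+1.35K$ and $|r_1|\le0.182$, so $|Z_1|\le|\mu-1|+0.44$. Together with the last bound of Lemma \ref{lem:apriori}, we obtain
\begin{equation}\label{Z}
\re Z_1\le0,\qquad|Z_1|\le1.44,\qquad|\mu||Z_1|\le0.99 .
\end{equation}
Split $r_3=r_3^0+r_3^1$, where
\[
r_3^0=15\int(V^2/\lambda-v^2)G_0'd'=-\frac{15}\lambda\int(12\theta z^3+3\theta^2z)d\ge0 .
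\]
Here we used $M_0(G_0,d)=0$ again. By \eqref{lambda},
\begin{align*}
|r_3^1|&\le7.5\,\theta\norm{v(\mu d+W)'}\norm{vd'}+16.2K\norm{vF}\norm{vd}\le\theta(0.88|\mu|+0.81\omega)+1.12K,\\
|r_4|&\le\nu^{-1}\norm{vj'}\big(\tfrac\theta2\norm{vF'}+1.08\cdot\tfrac2\pi K\norm{vF}\big)\le5.44\theta+3.32K .
\end{align*}
By \eqref{Z} the contribution of $r_3^0$ has a favorable sign, and so
\begin{equation}\label{err1}
\re\big[Z_1\overline{(r_2+r_3)}\big]\le|Z_1|(|r_2|+|r_3^1|)\le\theta(1+1.55\omega)+2.04K .
\end{equation}
Moreover $|r|\le0.62\omega+\delta$, where $\delta=7.7\theta+5.6K\le1.2$. Therefore
\begin{equation}\label{err2}
\tfrac1{12}|r|^2\le\tfrac12(0.62\omega)^2+\tfrac1{10}\delta^2\le0.2\omega^2+0.93\theta+0.68K .
\end{equation}

\emph{Step 4: Conclusion.} Inserting \eqref{gain}, \eqref{err1}, and \eqref{err2} in \eqref{master} gives
\[
0\ge0.7\omega^2-2.05\theta\omega+1.07\theta+0.58K\ge1.07\theta-1.51\theta^2+0.58K\ge0.8\theta+0.5K .
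\]
This contradicts $K>0$.
\end{proof}

\section{Linear analysis}\label{sec:linear}

\subsection{The linearized operator}

Let $\tilde u=u+\kappa y\eta e_1$, $\tilde p=p+\eta$, and $\gamma'=\gamma-\kappa b^2/2$. The linearization $L=(L_1,\dots,L_4)$ of \eqref{flat} at the trivial solution is
\begin{equation}\label{L}
\begin{aligned}
L_1&=\diverge S(\tilde p,\tilde u)+(U-\gamma)\p_1\tilde u+U'\tilde u_ne_1\\
&=\diverge S(p,u)+(U-\gamma)\p_1u+U'u_ne_1+(\nabla'\eta,0)+\kappa y\big((U-\gamma)\p_1\eta-\Delta'\eta\big)e_1-\kappa\nabla(y\p_1\eta),\\
L_2&=\diverge u+\kappa y\p_1\eta,\qquad L_3=u_n|_{y=b}+\gamma'\p_1\eta,\qquad L_4=S(p,u)e_n|_{y=b}+\sigma\Delta'\eta\,e_n .
\end{aligned}
\end{equation}
This is the operator $L_{\kappa,\sigma}$ of \cite{KT}. It satisfies
\begin{equation}\label{flux}
L_3-\int_0^bL_2\,dy=-\diverge'\int_0^bu'\,dy+(\gamma-\kappa b^2)\p_1\eta,
\end{equation}
so it is bounded from $\mathcal X^s$ to $\mathcal Y^s$ by (F1).

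The horizontal Fourier transform turns $L$ into a family of operators
\[
L(\xi):{}_0H^{s+2}\times H^{s+1}\times\C\to H^s\times H^{s+1}\times\C\times\C^n
\]
on $(0,b)$, depending polynomially on $(\xi,\gamma,\kappa)$. Let $\Phi(\xi)(u,p)$ consist of the first, second, and fourth components of $L(\xi)(u,p,0)$. The operator $\Phi(0)$ is invertible, as one sees by solving successively for $u_n$, $p$, and $u'$.

\begin{lem}\label{lem:fiber}
Each $L(\xi)$ is Fredholm of index zero. For $\xi\neq0$, it is invertible if and only if there is no neutral mode with frequency $\xi$ and speed $\gamma$.
\end{lem}
\begin{proof}
The operator $L(\xi)$ is a compact perturbation of $\Phi(0)\oplus\mathrm{id}_\C$, which proves the first claim.

In terms of $\tilde u$, $\tilde p$, and $\zeta=\hat\eta$, the kernel is described by $L_1=0$, $\diverge\tilde u=0$, $\tilde u(0)=0$, and
\[
\tilde u_n=\tau\zeta,\qquad\p_y\tilde u'+i\xi\tilde u_n=\kappa\zeta e_1,\qquad\tilde p-2\p_y\tilde u_n=(1+\sigma\alpha^2)\zeta\qquad\text{at }y=b .
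\]
Put $\varphi=\tilde u_n$, so that $i\xi\cdot\tilde u'=-\varphi'$. The component of the momentum equation along $\xi$ is
\[
\alpha^2\tilde p=\varphi'''-\alpha^2\varphi'-i\xi_1\big((U-\gamma)\varphi'-U'\varphi\big).
\]
After this substitution, the vertical component and the boundary conditions become \eqref{OS}.

It remains to consider the part $q$ of $\tilde u'$ orthogonal to $\xi$. With $e$ the corresponding part of $e_1$, it solves
\[
-q''+\big(\alpha^2+i\xi_1(U-\gamma)\big)q=-U'\varphi e,\qquad q(0)=0,\qquad q'(b)=\kappa\zeta e .
\]
This problem is uniquely solvable by the Lax-Milgram theorem. Hence the kernel is in linear bijection with the solutions of \eqref{OS}.
\end{proof}

\subsection{Low and high frequencies}

\begin{lem}\label{lem:low}
There is $r>0$ such that $\Phi(\xi)$ is invertible for $|\xi|\le r$. For these $\xi$, put $(u^0,p^0)=\Phi(\xi)^{-1}(f,g,k)$. The equation $L(\xi)(u,p,\zeta)=(f,g,h,k)$ is equivalent to
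\begin{equation}\label{reduced}
(u,p)=(u^0,p^0)+\zeta\,(u^1,p^1),\qquad\rho(\xi)\zeta=h-\int_0^bg\,dy+i\xi\cdot\int_0^b(u^0)'\,dy,
\end{equation}
where $(u^1,p^1)=O(|\xi|)$ is independent of the data and
\begin{equation}\label{rho}
\rho(\xi)=i(\gamma-\kappa b^2)\xi_1-\frac{b^3}3|\xi|^2+O\big(|\kappa||\xi_1||\xi|+|\xi|^3\big).
\end{equation}
The radius $r$ and the constants are uniform for bounded $(\gamma,\kappa)$.
\end{lem}
\begin{proof}
For small $\xi$ we have $\Phi(\xi)^{-1}=\Phi(0)^{-1}+O(|\xi|)$. By \eqref{L}, the coefficient of $\zeta$ in the first, second, and fourth components of $L(\xi)$ is
\[
((i\xi,0),0,0)+O(|\kappa\xi_1|+|\xi|^2).
\]
The preimage of $((i\xi,0),0,0)$ under $\Phi(0)$ has $u'=i\xi(by-y^2/2)$, $u_n=0$, and $p=0$. So those three equations are equivalent to the first formula in \eqref{reduced}, with
\[
\int_0^b(u^1)'\,dy=-\frac{ib^3}3\xi+O(|\kappa\xi_1|+|\xi|^2).
\]
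By \eqref{flux}, the third equation is then equivalent to the second formula.
\end{proof}

At high frequencies we compare $L$ with
\[
L^\infty(u,p,\eta)=(\diverge S(p,u),\diverge u,L_3,L_4).
\]
Let $\mathcal X^s_R$ and $\mathcal Y^s_R$ be the subspaces of functions with frequency support in $\{|\xi|\ge R\}$, where $R\ge1$. On them the norms are uniformly equivalent to the standard Sobolev norms. Each term of $L-L^\infty$ has at least half a horizontal derivative to spare, so
\begin{equation}\label{high}
\norm{L-L^\infty}_{\mathcal X^s_R\to\mathcal Y^s_R}\lesssim R^{-1/2}.
\end{equation}

\begin{lem}\label{lem:high}
If condition (c) of Theorem \ref{thm:iff} holds, then $L:\mathcal X_R^s\to\mathcal Y^s_R$ is an isomorphism for large $R$.
\end{lem}
\begin{proof}
Let $(u^0,p^0)$ be the preimage of $(f,g,k)$ in (F2). Then $L^\infty(u,p,\eta)=(f,g,h,k)$ reduces to
\[
(i\gamma'\xi_1+\sigma|\xi|^2m)\hat\eta=\hat h-\hat u^0_n|_{y=b}.
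\]
Under (c), the symbol on the left has modulus $\gtrsim|\xi|$ for large $\xi$. Thus $L^\infty$ is invertible, with a bound independent of large $R$, and \eqref{high} completes the proof.
\end{proof}

\subsection{The isomorphism}\label{sec:iso}

\begin{thm}\label{thm:iso}
If conditions (a), (b), and (c) of Theorem \ref{thm:iff} hold, then $L:\mathcal X^s\to\mathcal Y^s$ is an isomorphism.
\end{thm}
\begin{proof}
We solve on three frequency ranges. Since $L(-\xi)=\overline{L(\xi)}$, real data give real solutions.

Lemma \ref{lem:high} handles $|\xi|\ge R$. For any $r>0$, the set $\hat\Sigma\cap\{r\le|\xi|\le R\}$ is compact. On it $L(\xi)$ is invertible by (a) and Lemma \ref{lem:fiber}, with a uniformly bounded inverse by continuity.

Now consider $|\xi|<r$, with $r$ small. If $\Sigma$ is compact, then only $\xi=0$ occurs. There $\hat\eta(0)=0$, the operator $\Phi(0)$ determines $u$ and $p$, and the third equation follows from \eqref{flux} and the definition of $\mathcal Y^s$.

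Otherwise $\gamma\ne\kappa b^2$, and \eqref{rho} gives $|\rho|\gtrsim|\xi_1|+|\xi|^2$. Then \eqref{reduced} has a unique solution for $\xi\neq0$, and
\[
\Big(\frac{|\xi_1|}{|\xi|}+|\xi|\Big)|\hat\eta|+\norm{(\hat u,\hat p)}_{H^{s+2}\times H^{s+1}}\lesssim\frac1{|\xi|}\Big|\hat h-\int_0^b\hat g\,dy\Big|+\norm{(\hat f,\hat g,\hat k)}_{H^s\times H^{s+1}\times\C^n}.
\]
Squaring and integrating in $\xi$ gives the required bound.
\end{proof}

\begin{proof}[Proof of the third item of Theorem \ref{thm:neutral}]
Let $|\kappa|\le1$. By the first item and Lemma \ref{lem:bounded}, a neutral mode has $|\gamma|\le|\kappa|b^2$ and $|\xi|\le\alpha_0$. By \eqref{rho}, there is $r>0$ such that $\re\rho\le-b^3|\xi|^2/6$ when $|\xi|\le r$ and $\kappa$ is small. Hence $L(\xi)$ is injective for $0<|\xi|\le r$.

On the compact set $\{r\le|\xi|\le\alpha_0\}$, the operator $L(\xi)$ is invertible at $\gamma=\kappa=0$, by \eqref{nontriv} and Lemma \ref{lem:fiber}. It remains invertible for all small $(\gamma,\kappa)$.
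\end{proof}

\section{Nonlinear analysis}\label{sec:nonlinear}

\subsection{Preliminaries}

The next lemma is essentially contained in \cite[Section 4]{KT}. We include the argument to show that $\kappa$ need not be small.

\begin{lem}\label{lem:smooth}
For some $\delta>0$, the map $\Xi$ is $C^1$ from $\R^2\times\mathcal D^s\times\{(u,p,\eta)\in\mathcal X^s:\norm\eta_{X^{s+5/2}}<\delta\}$ to $\mathcal Y^s$. It vanishes when $\mathfrak d=0$ and $(u,p,\eta)=0$. Its derivative with respect to $(u,p,\eta)$ at such a point is $L$.
\end{lem}
\begin{proof}
The forcing terms are covered by (F3). When $u=p=0$, the ansatz \eqref{ansatz} is the Nusselt flow of local depth $b+\eta$, which solves the unforced equations if $\eta$ is constant. Consequently, apart from $\mathcal H(\eta)$, each remaining term of $\Xi$ is a product of a polynomial in $(\gamma,\kappa,y)$, an integer power of $J$, and one or more factors taken from $u$, $p$, $\nabla'\eta$, and their derivatives. These factors lie in the Sobolev space prescribed for the relevant component of $\mathcal Y^s$, and each of these spaces is an algebra.

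By (F1), multiplication by $\eta$ is bounded on these spaces. Thus $J^{-1}$ and $\mathcal H(\eta)$ are given by convergent power series for small $\delta$, and all these terms are smooth. Finally,
\[
\Xi_3-\int_0^b\Xi_2\,dy=-\diverge'\int_0^bJu'\,dy+\p_1\Big(\gamma\eta-\frac\kappa3\big((b+\eta)^3-b^3\big)\Big).
\]
This is a smooth map into $\dot H^{-1}$, because $X^{s+5/2}$ is an algebra. Collecting the linear terms gives \eqref{L}.
\end{proof}

\subsection{Solvability of the flattened system}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
If (a), (b), and (c) hold, then Lemma \ref{lem:smooth}, Theorem \ref{thm:iso}, and the implicit function theorem give well-posedness.

Conversely, assume well-posedness, and differentiate the solution map with respect to $\mathfrak d$ at $0$. Every $k\in\R^n$ is of the form $Te_n$ with $T$ symmetric. So for each $f\in H^{s+1}(\Omega)$ and $k\in H^{s+1/2}(\Sigma)$ there is $X=(u,p,\eta)$ with
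\begin{equation}\label{right}
LX=(f,0,0,k),\qquad\norm X_{\mathcal X^s}\lesssim\norm f_{H^{s+1}}+\norm k_{H^{s+1/2}} .
\end{equation}
We may complexify. Since $L$ commutes with frequency cutoffs, we may also assume that $X$ has the same frequency support as the data. We contradict \eqref{right} in each case.

\emph{Suppose that (a) fails.} By Lemma \ref{lem:fiber}, for some $\xi^0\in\hat\Sigma\setminus\{0\}$ there is a nonzero bounded functional $\Lambda$ annihilating the range of $L(\xi^0)$. As $\xi^0\ne0$, any pair $(g,h)$ is of the form $(\diverge u,u_n(b))$ with $u(0)=0$. So $\Lambda$ cannot vanish on all tuples $(f,0,0,k)$, and we can pick smooth $f^0$ and $k^0\in\C^n$ with $\Lambda(f^0,0,0,k^0)=1$.

Take data with Fourier transform $\chi(\xi)(f^0,0,0,k^0)$, where $\norm\chi_{L^2}=1$ and $\chi$ is supported in $\{|\xi-\xi^0|\le\delta\}$. Then $\chi=\Lambda(L(\xi)-L(\xi^0))\hat X$, so $1\lesssim\delta$. This fails for small $\delta$.

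\emph{Suppose that (b) fails.} Then $\rho=O(|\xi|^2)$. Take $f=0$ and $k=k_1e_1\neq0$ with frequency support in $\{|\xi|\le2|\xi_1|\le\delta\}$, a set of positive measure. The preimage of $(0,0,e_1)$ under $\Phi(0)$ has $u=-ye_1$. Hence \eqref{reduced} gives
\[
\rho\hat\eta=\big(-\tfrac i2b^2\xi_1+O(|\xi|^2)\big)\hat k_1,
\]
and so $|\hat k_1|\lesssim\delta|\hat\eta|$. The weight of $X^{s+5/2}$ is bounded below on this set, which contradicts \eqref{right} for small $\delta$.

\emph{Suppose that (c) fails.} Then $\sigma=0$, and $\{\xi\in\hat\Sigma:|\xi|\ge R,\ |\gamma'\xi_1|\le1\}$ has positive measure for every $R$. Take $f=0$ and $k=k_ne_n$ with frequency support in this set and $\norm{k_n}_{H^{s+1/2}}=1$. The equation $L_3=0$ gives $\norm{u_n|_{y=b}}_{H^{s+3/2}}\lesssim R^{-1}$. On the other hand, \eqref{high} and (F2) give
\[
\norm{u_n|_{y=b}-m(D)k_n}_{H^{s+3/2}}\lesssim R^{-1/2},\qquad\norm{m(D)k_n}_{H^{s+3/2}}\gtrsim1 .
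\]
These bounds are incompatible for large $R$.
\end{proof}

\subsection{Solvability of the unflattened system}\label{sec:euler}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first two items follow from Theorems \ref{thm:neutral} and \ref{thm:iff}. The $C^1$ solution map is locally Lipschitz and vanishes at $\mathfrak d=0$, which gives the estimate in the third item. By (F1) and Sobolev embedding, $u\in C^2_b$, $p\in C^1_b$, and $\eta\in C^3_b$, with $|\eta|\le b/2$ for small data. Thus $\mathfrak F_\eta$ is a $C^3$ diffeomorphism onto $\Omega_{b+\eta}$, and \eqref{ansatz} defines a classical solution of \eqref{NS}.
\end{proof}

\appendix
\section{Explicit integrals}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:const}]
Write $W''=\sum(2l+1)c_lP_l$, summed over odd $l\ge5$. Then $W'=\sum c_l(P_{l+1}-P_{l-1})$ and $\omega^2=\sum(2l+1)|c_l|^2$. Hence
\[
\norm{W'}^2=\frac{|c_5|^2}9+\sum\frac{|c_l-c_{l+2}|^2}{2l+3}\le\Big(\frac19+\frac2{13}\Big)|c_5|^2+\sum_{l\ge7}\Big(\frac2{2l-1}+\frac2{2l+3}\Big)|c_l|^2\le\frac{\omega^2}{41}.
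\]
It follows that $\re\B_0(W,W)=\int v|W''|^2-4\norm{W'}^2\ge0.9\omega^2$. Also $W'(0)=-\int W''$ and $\norm{1^\perp}^2=1-\frac34-\frac7{64}=\frac9{64}$.

We have $F_0''=4z(3-z^2)/v^3$ and $\B_0(W,d)=\B_0(W,F_0)$. Integration by parts gives $N\ell_1=\int qW''$, where $q=8z(1-3z^2)/v^2$. With $z=\tan t$ we find
\[
\norm q^2=64\int_0^{\pi/4}\cos^23t\tan^2t\,dt=40\pi-\frac{368}3,\qquad\int qP_1=10\pi-32,\qquad\int qP_3=188-60\pi .
\]
Thus $\norm{q^\perp}^2<0.255$, which gives the bound on $\ell_1$. Similarly,
\[
\norm{F_0''}^2=16\int_0^{\pi/4}\sin^23t\cos^4t\,dt=\frac{3\pi}4+\frac{11}5,\qquad\int d''P_1=0,\qquad\int d''P_3=-\frac N4 .
\]
Hence $\norm{d''}^2=\frac{3\pi}4-\frac45<1.56$ and $\norm{(d'')^\perp}^2=\norm{d''}^2-\frac7{16}N^2<0.22$.

Integrating by parts and discarding multiples of $z$ and $z^3$, we obtain
\begin{align*}
\ell_2&=-\frac{45}2\int\Big(\frac{z^5}5+\frac{z^7}7\Big)W''=\int\Big(-\frac{16}{13}P_5-\frac{120}{1001}P_7\Big)W'',\\
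\ell_3&=\frac{2145}{256}\int\Big(\frac{21}{11}z^{11}+\frac79z^9-\frac{34}7z^7-\frac65z^5\Big)W''\\
&=\int\Big(-\frac{385}{102}P_5+\frac{7465}{9044}P_7+\frac{26}{51}P_9+\frac{15}{323}P_{11}\Big)W''.
\end{align*}
Therefore
\[
|\ell_3-3\ell_2|^2\le\Big(\frac{0.083^2}{11}+\frac{1.186^2}{15}+\frac{0.51^2}{19}+\frac{0.047^2}{23}\Big)\omega^2\le0.1085\,\omega^2 .
\]
Finally, $\norm{vd'}^2=N/15$ by Lemma \ref{lem:ident}. The remaining quantities are integrals of polynomials:
\[
\norm{vd}^2=\frac{32}{3465},\qquad\norm{j''}^2=\frac{36}{539},\qquad\norm{vG_0}^2<0.266,\qquad\norm{vj'}^2<0.001881 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{AW} D. Abraham and M. H. Wheeler. Global bifurcation for steady viscous roll waves on an incline. arXiv:2607.21142, 2026.
\bibitem{BN} S. A. Banihashemi and H. Q. Nguyen. On large periodic traveling wave solutions to the free boundary Stokes and Navier-Stokes equations. arXiv:2601.14085, 2026.
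\bibitem{Bl} J. T. Beale. The initial value problem for the Navier-Stokes equations with a free surface. \emph{Comm. Pure Appl. Math.} 34, 1981.
\bibitem{Be} T. B. Benjamin. Wave formation in laminar flow down an inclined plane. \emph{J. Fluid Mech.} 2, 1957.
\bibitem{CT} J. H. Choi and I. Tice. Traveling wave solutions to a general incompressible Navier-Stokes-Fourier system with free boundary. arXiv:2603.21434, 2026.
\bibitem{H} L. N. Howard. Note on a paper of John W. Miles. \emph{J. Fluid Mech.} 10, 1961.
\bibitem{J} D. D. Joseph. Eigenvalue bounds for the Orr-Sommerfeld equation. \emph{J. Fluid Mech.} 33, 1968.
\bibitem{KT} J. Koganemaru and I. Tice. Traveling wave solutions to the inclined or periodic free boundary incompressible Navier-Stokes equations. \emph{J. Funct. Anal.} 285, 2023. arXiv:2207.07702.
\bibitem{LT} G. Leoni and I. Tice. Traveling wave solutions to the free boundary incompressible Navier-Stokes equations. \emph{Comm. Pure Appl. Math.} 76, 2023. arXiv:1912.10091.
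\bibitem{Sq} H. B. Squire. On the stability for three-dimensional disturbances of viscous fluid flow between parallel walls. \emph{Proc. Roy. Soc. London Ser. A} 142, 1933.
\bibitem{STs} N. Stevenson and I. Tice. Well-posedness of the stationary and slowly traveling wave problems for the free boundary incompressible Navier-Stokes equations. arXiv:2306.15571, 2023.
\bibitem{STb} N. Stevenson and I. Tice. Gravity driven traveling bore wave solutions to the free boundary incompressible Navier-Stokes equations. arXiv:2505.24562, 2025.
\bibitem{Y63} C.-S. Yih. Stability of liquid flow down an inclined plane. \emph{Phys. Fluids} 6, 1963.
\bibitem{Y69} C.-S. Yih. Note on eigenvalue bounds for the Orr-Sommerfeld equation. \emph{J. Fluid Mech.} 38, 1969.
\end{thebibliography}

\end{document}
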